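\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Oq}{\mathcal{O}_q}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\lt}{\operatorname{lt}}

\begin{document}

\title[Quantized coordinate rings modulo cocommutative elements]{Quantized coordinate rings are torsion-free bimodules modulo their cocommutative elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected simple complex group of any type, let $q\in\CC^\times$ not be a root of unity, and let $C$ be the subalgebra of cocommutative elements of $\Oq(G)$. We show that $\Oq(G)/C$ is a torsion-free $C\otimes C$-module. It follows that $C$ is the centralizer of every one of its non-scalar elements. The same statements hold for quantum $M_n$ and $GL_n$, relative to the center. This extends a theorem of M\'esz\'aros on the centralizer of the trace in type $A$.
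\end{abstract}

\maketitle

\section{Introduction}

In \cite{M1} Sz.~M\'esz\'aros computed the centralizer of the trace $\sigma_1=x_{1,1}+\dots+x_{n,n}$ in $\Oq(M_n)$, $\Oq(GL_n)$ and $\Oq(SL_n)$, for $q$ not a root of unity. He found that it consists of the cocommutative elements, which therefore form a maximal commutative subalgebra. The Poisson analogue is proved in \cite{M2}. The subalgebra itself had been described by Domokos and Lenagan \cite{DL1,DL2}. In $\Oq(M_n)$ it is the polynomial ring on the sums $\sigma_1,\dots,\sigma_n=\det_q$ of principal quantum minors, and in $\Oq(G)$ it is a copy of the complexified representation ring of $G$. The argument of \cite{M1} is an induction on $n$ that relies on the explicit form of $\sigma_1$. We have not found in the literature an extension to the other root systems, or to arbitrary cocommutative elements in type $A$.

A centralizer is part of the structure of an algebra as a bimodule over a subalgebra. The one-sided structure is known for quantum matrices: by Aizenbud and Yacobi \cite{AY}, $\Oq(M_n)$ is free over its adjoint coinvariants. Two-sided questions have been studied for von Neumann algebras. R\u{a}dulescu \cite{Ra} proved the singularity of the radial subalgebra of a free group factor by describing its orthogonal complement as a bimodule, and Freslon and Vergnioux \cite{FV} proved that the class functions on $O_N^+$ form a singular maximal abelian subalgebra. For $SU_q(2)$, on the other hand, the von Neumann algebra of class functions is not maximal abelian \cite{KW}.

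Throughout, $q\in\CC^\times$ is not a root of unity and $G$ is a simply connected simple complex algebraic group. In the two theorems below, $(A,Z)$ is one of the pairs
\[
\big(\Oq(G),\,\CC\big),\qquad\big(\Oq(M_n),\,\CC[\mathrm{det}_q]\big),\qquad\big(\Oq(GL_n),\,\CC[\mathrm{det}_q^{\pm1}]\big)\qquad(n\geq2),
\]
and $C\supseteq Z$ is the subalgebra of cocommutative elements of $A$. The first theorem removes the restrictions on both the type and the element.

\begin{thm}\label{thm:cent}
The centralizer in $A$ of every $\sigma\in C\setminus Z$ is $C$. In particular, $C$ is a maximal commutative subalgebra, and it is the only one that contains $\sigma$.
\end{thm}

The equation $\sigma a-a\sigma=0$ is one linear relation for $a$ with coefficients from $C$ on both sides. Our main result is that an element outside $C$ satisfies no nontrivial relation of this kind, not even modulo $C$.

\begin{thm}\label{thm:main}
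The $C\otimes_ZC$-module $A/C$ is torsion-free. That is, if $\sum_kb_k\otimes b_k'$ is a nonzero element of $C\otimes_ZC$ and $a\in A$, then
\[
\sum_kb_k\,a\,b_k'\in C\quad\Longrightarrow\quad a\in C.
\]
\end{thm}

For $A=\Oq(G)$ it follows that every subalgebra strictly containing $C$ has Gelfand--Kirillov dimension at least twice that of $C$ (Corollary \ref{cor:sub}). The conclusion of Theorem \ref{thm:main} cannot be improved to flatness: $\Oq(G)/C$ is free for $G=SL_2$ and is not flat for any other $G$ (Remarks \ref{rem:free} and \ref{rem:flat}). For semisimple groups that are not simple Theorem \ref{thm:main} fails, but it still determines the centralizers of all cocommutative elements (Corollary \ref{cor:ss}).

The proof uses the two embeddings of $\Oq(G)$ into the tensor product of its Borel quotients that are given by $\Delta$ and $\Delta^{\mathrm{op}}$. These embeddings and their localizations are well known, see \cite{DCL} and \cite[Chapter 9]{Jo}. We observe that passing from one to the other turns the leading terms of the characters into monomials, at the cost of an explicit denominator. We then show that a relation as in Theorem \ref{thm:main} forces this denominator to cancel. This was suggested by the poles of the factorization solutions of the corresponding classical Hamiltonian systems, for which see \cite{Re}.

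Section \ref{sec:pre} fixes the notation and collects the standard facts we need. In Section \ref{sec:red} all statements are reduced to Theorem \ref{thm:main} for $\Oq(G)$. Section \ref{sec:bin} treats relations with two terms in the associated graded ring, and Section \ref{sec:proof} derives the general case from this one.

\section{Preliminaries}\label{sec:pre}

\subsection{Quantized coordinate rings}

Let $G$ have rank $r$, simple roots $\alpha_i$, fundamental weights $\omega_i$, weight lattice $P$ and root lattice $Q$. Put $P^+=\sum\mathbb{N}\omega_i$, $Q^+=\sum\mathbb{N}\alpha_i$, $\rho=\sum\omega_i$, and write $\lambda=\sum\lambda_i\omega_i$ for $\lambda\in P$. The Weyl group $W$ has simple reflections $s_i$ and longest element $w_0$. Short roots have $(\alpha,\alpha)=2$, so $(P,Q)\subseteq\mathbb{Z}$. The notation $x\doteq y$ means $x\in\CC^\times y$.

Let $U$ be the quantized enveloping algebra, with the conventions of \cite{Ja}:
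\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad\Delta K_i=K_i\otimes K_i.
\]
The subalgebras $U^\pm$, $U^{\geq0}$, $U^{\leq0}$ are the usual ones. All $U$-modules are finite dimensional and of type $1$. We use the following facts, for which see \cite[Chapters 4--8]{Ja} and \cite[Chapters I.6, I.8]{BG}.

\begin{itemize}
\item[(F1)] Modules are completely reducible, and the simple modules $V(\lambda)$, $\lambda\in P^+$, have the classical characters. The annihilator in $U^-$ of a highest weight vector of $V(\lambda)$ is $\sum_iU^-F_i^{\lambda_i+1}$. The annihilator in $U^+$ of a lowest weight vector is $\sum_iU^+E_i^{(-w_0\lambda)_i+1}$.
\item[(F2)] We have $U=U^{\geq0}U^{\leq0}=U^{\leq0}U^{\geq0}$. The algebras $U^\pm$ are iterated Ore extensions of $\CC$. The Drinfeld pairing of $U^{\leq0}$ with $U^{\geq0}$ is nondegenerate on each $U^-_{-\nu}\times U^+_\nu$.
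\item[(F3)] For modules $V,V'$ there is an isomorphism $V\otimes V'\to V'\otimes V$ of the form $\mathrm{flip}\circ J\circ(1+\sum_ky_k\otimes x_k)$. Here $x_k\in U^+$, the $y_k\in U^-$ have nonzero weights, and $J$ is a nonzero scalar on each $V_\mu\otimes V'_{\mu'}$.
\end{itemize}

The algebra $\Oq(G)\subseteq U^*$ is spanned by the matrix coefficients $c_{f,v}\colon u\mapsto f(uv)$, where $v\in V$, $f\in V^*$ and $V$ is a module. If $(v_k)$ is a weight basis of $V$ with dual basis $(f_k)$, then
\[
c_{f,v}\,c_{f',v'}=c_{f\otimes f',\,v\otimes v'},\qquad\Delta(c_{f,v})=\sum_kc_{f,v_k}\otimes c_{f_k,v}.
\]
For $G=SL_n$ this is the bialgebra $\Oq(M_n)/(\det_q-1)$, see \cite[Chapter I.7]{BG} and \cite{NYM}. Unless stated otherwise, $A$ denotes $\Oq(G)$ from now on.

We have $A=\bigoplus_{\lambda\in P^+}A(\lambda)$, where $A(\lambda)\cong V(\lambda)^*\otimes V(\lambda)$ consists of the coefficients of $V(\lambda)$. We say that $f\in V^*$ has weight $\mu$ if it vanishes on all weight spaces except $V_\mu$. Let $A_{\mu,\mu'}$ be the span of the $c_{f,v}$ with $f$ of weight $\mu$ and $v$ of weight $\mu'$. This is a $P\times P$-grading of $A$, and we call its homogeneous elements \emph{bihomogeneous}.

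For each extremal weight $w\lambda$ of $V(\lambda)$ fix $v_{w\lambda}$ and $f_{w\lambda}$ of this weight with $f_{w\lambda}(v_{w\lambda})=1$. The $w(\lambda+\mu)$-weight space of $V(\lambda)\otimes V(\mu)$ is spanned by $v_{w\lambda}\otimes v_{w\mu}$ and lies in the summand $V(\lambda+\mu)$. Hence
\begin{equation}\label{eq:cartan}
c_{f,v_{w\lambda}}\,c_{f',v_{w\mu}}\doteq c_{f'',v_{w(\lambda+\mu)}},\qquad\text{where }f''=(f\otimes f')|_{V(\lambda+\mu)}.
\end{equation}
The elements $y_k$ in (F3) satisfy $y_kv_{w_0\lambda}=0$ and $f_\lambda\circ y_k=0$. Therefore (F3) gives
\begin{equation}\label{eq:normal}
c_{f_\lambda,v_{w_0\lambda}}\,a\doteq a\,c_{f_\lambda,v_{w_0\lambda}}\qquad\text{for all bihomogeneous }a\in A.
\end{equation}

\subsection{Characters}

Let $\chi_\lambda=\sum_kc_{f_k,v_k}\in A(\lambda)$ be the character of $V(\lambda)$. The coalgebra $A(\lambda)$ is dual to a matrix algebra, so its cocommutative elements (those with $\Delta a=\Delta^{\mathrm{op}}a$) are the multiples of $\chi_\lambda$. Thus the $\chi_\lambda$ form a basis of $C$. By (F1) they multiply as the classical characters do, so $C$ is the polynomial ring $\CC[\chi_{\omega_1},\dots,\chi_{\omega_r}]$, as in \cite[Section 2]{DL2}.

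\subsection{Borel quotients}

Let $\pi^+\colon A\to H^+$ and $\pi^-\colon A\to H^-$ be the surjective algebra maps given by restricting functions to $U^{\geq0}$ and $U^{\leq0}$. The algebras $H^\pm$ inherit the $P\times P$-grading, since it is defined by left and right translation by the $K_i$. The anti-automorphism $E_i\mapsto F_iK_i$, $F_i\mapsto K_i^{-1}E_i$, $K_i\mapsto K_i$ of $U$ is a coalgebra map. It identifies $V(\lambda)^*$ with $V(\lambda)$ and induces the algebra automorphism $c_{f,v}\mapsto c_{v,f}$ of $A$. This descends to an algebra isomorphism $H^+\to H^-$, $h\mapsto\bar h$, which maps $H^+_{\mu,\mu'}$ onto $H^-_{\mu',\mu}$. We call it \emph{transposition}.

An element of $H^+_{\mu,\mu'}$ is determined by its restriction to $U^+_{\mu-\mu'}$. We give $H^+_{\mu,\mu'}$ and $H^-_{\mu',\mu}$ the \emph{degree} $\mu-\mu'$, which makes $H^\pm$ into $Q^+$-graded algebras. For $\xi\in P$ let $e^\xi\in H^\pm_{\xi,\xi}$ be the algebra character that sends $K_i$ to $q^{(\xi,\alpha_i)}$ and kills the $E_i$, respectively the $F_i$. Then $e^\xi e^{\xi'}=e^{\xi+\xi'}$, and
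\begin{equation}\label{eq:e}
e^\xi h=q^{(\xi,\nu)}he^\xi\qquad\text{for }h\in H^\pm\text{ of degree }\nu.
\end{equation}
For bihomogeneous $h\in H^+$, this follows by evaluating on $u\in U^+_\nu$: the only terms of $\Delta u$ that contribute to $e^\xi h$ and $he^\xi$ are $K_\nu\otimes u$ and $u\otimes1$, respectively. For $H^-$ it follows by transposition.

For $\lambda\in P^+$ put $R_\lambda=\{\pi^+(c_{f,v_{w_0\lambda}})\mid f\in V(\lambda)^*\}$. As $U^+v_{w_0\lambda}=V(\lambda)$, the obvious map $V(\lambda)^*\to R_\lambda$ is bijective. By \eqref{eq:cartan} we have $R_\lambda R_\mu\subseteq R_{\lambda+\mu}$. We say that $\lambda$ is \emph{large} if all $\lambda_i$ are sufficiently large. For fixed $\nu$ and large $\lambda$, the map $U^+_\nu\to V(\lambda)$, $u\mapsto uv_{w_0\lambda}$, is injective by (F1). So every linear form on $U^+_\nu$ is the restriction of an element of $R_\lambda$ of degree $\nu$. In particular,
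\begin{equation}\label{eq:approx}
h\in H^+_{\mu,\mu'}\quad\Longrightarrow\quad he^{w_0\lambda-\mu'}\in R_\lambda\ \text{ for all large }\lambda.
\end{equation}
It also follows that $\bigoplus_\nu H^+_{\nu,0}$ is the whole graded dual of $U^+$, which the Drinfeld pairing identifies with the algebra $U^-$. By (F2) and \eqref{eq:e}, the algebra
\[
H:=H^+\otimes H^-
\]
is obtained from $\CC$ by finitely many Ore and skew Laurent extensions. Hence it is a Noetherian domain, and it has a division ring of fractions $\operatorname{Frac}H$.

Adding the degrees of the two factors gives a grading $H=\bigoplus_{\nu\in Q^+}H_\nu$. The units $t^\xi:=e^\xi\otimes e^\xi\in H_0$ satisfy
\begin{equation}\label{eq:t}
t^\xi x\,t^{-\xi}=q^{(\xi,\nu)}x\qquad(x\in H_\nu).
\end{equation}
We call $(\rho,\nu)\in\mathbb{N}$ the \emph{height} of $\nu$ and of the elements of $H_\nu$. Only finitely many $\nu\in Q^+$ have a given height, and only $\nu=0$ has height $0$. We write $H_{>0}=\bigoplus_{\nu\neq0}H_\nu$. For $0\neq x\in H$ let $\lt(x)$ be its nonzero component of largest height, so that $\lt(xy)=\lt(x)\lt(y)$. The completion $\Hh=\prod_\nu H_\nu$ is a domain, and an element of $\Hh$ whose component of degree $0$ is some $t^\xi$ is invertible.

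\subsection{Associated graded ring}

Order $P$ by the value of $(\rho,\cdot)$, breaking ties lexicographically. This total order is compatible with addition and refines the dominance order, so $A(\lambda)A(\mu)\subseteq\bigoplus_{\kappa\leq\lambda+\mu}A(\kappa)$. Let $B=\bigoplus_{\lambda\in P^+}B_\lambda$ be the associated graded ring of the resulting Peter--Weyl filtration (compare \cite{G}). Thus $B_\lambda=A(\lambda)$, and the product in $B$ of $a\in B_\lambda$ and $b\in B_\mu$ is the $A(\lambda+\mu)$-component of $ab$. In $B$ we have $\chi_\lambda\chi_\mu=\chi_{\lambda+\mu}$.

Let $I_\lambda$ be the sum of the spaces $A(\lambda)\cap A_{\mu,\mu'}$ with $(\mu,\mu')\neq(\lambda,\lambda)$, and put $I=\bigoplus_\lambda I_\lambda$. Then $B_\lambda=\CC\chi_\lambda\oplus I_\lambda$.

\begin{lem}\label{lem:phi}
The formulas
\[
\varphi(c_{f,v})=\pi^+(c_{f_\lambda,v})\otimes\pi^-(c_{f,v_\lambda}),\qquad
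\varphi'(c_{f,v})=\pi^+(c_{f,v_{w_0\lambda}})\otimes\pi^-(c_{f_{w_0\lambda},v}),
\]
for $c_{f,v}\in B_\lambda$, define injective algebra maps $\varphi,\varphi'\colon B\to H$. Moreover,
\[
\varphi(\chi_\lambda)\in t^\lambda+H_{>0},\qquad\varphi'(\chi_\lambda)\in t^{w_0\lambda}+H_{>0},\qquad I=\varphi^{-1}(H_{>0}).
\]
In particular, $B$ is a domain and $I$ is an ideal of $B$.
\end{lem}

\begin{proof}
Let $\Delta^\gamma(c_{f,v})$ be the part of the sum $\sum_kc_{f,v_k}\otimes c_{f_k,v}$ in which $v_k$ has weight $\gamma$. For $a\in A(\lambda)$ and $b\in A(\mu)$, the sentence preceding \eqref{eq:cartan} shows that $\Delta^{w(\lambda+\mu)}(ab)=\Delta^{w\lambda}(a)\Delta^{w\mu}(b)$, and that the left side depends only on the $A(\lambda+\mu)$-component of $ab$. So for each $w$ the maps $\Delta^{w\lambda}|_{B_\lambda}$ form an algebra map $B\to A\otimes A$. We obtain $\varphi$ from $w=1$ by composing with the flip and $\pi^+\otimes\pi^-$, and $\varphi'$ from $w=w_0$ by composing with $\pi^+\otimes\pi^-$.

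On $B_\lambda\cong V(\lambda)^*\otimes V(\lambda)$ each of $\varphi,\varphi'$ is a tensor product of two injective maps, by $U^-v_\lambda=U^+v_{w_0\lambda}=V(\lambda)$ and transposition. The bigrading of $H^+$ separates the images of different $B_\lambda$. This proves injectivity. If $f,v$ have weights $\mu,\mu'$, then $\varphi(c_{f,v})$ has degree $(\lambda-\mu)+(\lambda-\mu')$ and $\varphi'(c_{f,v})$ has degree $(\mu-w_0\lambda)+(\mu'-w_0\lambda)$. The remaining claims follow.
\end{proof}

We abbreviate $g_\lambda:=\varphi(\chi_\lambda)$.

\section{Reduction of the statements}\label{sec:red}

In each of the three cases, $C$ is a polynomial ring over $Z$ (for $M_n$ and $GL_n$ see \cite[Theorem 6.1]{DL1}). So $\sigma\otimes1-1\otimes\sigma$ is nonzero in $C\otimes_ZC$ when $\sigma\notin Z$, and Theorem \ref{thm:main} implies Theorem \ref{thm:cent}. The next proposition leaves only the case of $\Oq(G)$.

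\begin{prop}\label{prop:red}
If Theorem \ref{thm:main} holds for $\Oq(SL_n)$, then it holds for $\Oq(M_n)$ and $\Oq(GL_n)$.
\end{prop}

\begin{proof}
We homogenize as in \cite[Section 3]{M1}. Let $A=\Oq(M_n)$ with its usual $\mathbb{N}$-grading. Then $A/C$ is a graded module over the graded ring $C\otimes_ZC$, which is the polynomial ring in $\det_q$ and the elements $\sigma_i\otimes1$, $1\otimes\sigma_i$ with $i<n$. By considering top components, it suffices to show that $\Phi\cdot a\in C$ implies $a\in C$ when $a\in A$ and $0\neq\Phi\in C\otimes_ZC$ are homogeneous.

Setting $\det_q=1$ does not kill the homogeneous polynomial $\Phi$. By the case of $SL_n$, the image of $a$ in $\Oq(SL_n)$ is cocommutative. The homogeneous component of $A$ containing $a$ is a subcoalgebra. It embeds in $\Oq(SL_n)$, since in the domain $A$ no nonzero multiple of $\det_q-1$ is homogeneous. Hence $a$ is cocommutative.

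The module for $GL_n$ is obtained from the one for $M_n$ by inverting the central element $\det_q$, and localization preserves torsion-freeness.
\end{proof}

We record two further consequences of Theorem \ref{thm:main}. They are not used in its proof.

\begin{cor}\label{cor:sub}
Let $A=\Oq(G)$.
\begin{enumerate}
\item If $\sigma,\sigma'\in C$ are not both scalars and $\sigma a-a\sigma'\in C$, then $a\in C$.
\item A subalgebra of $A$ that strictly contains $C$ has center $\CC$ and Gelfand--Kirillov dimension at least $2r$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1) use $\sigma\otimes1-1\otimes\sigma'\neq0$. For (2), let $a\notin C$ lie in the subalgebra. By Theorem \ref{thm:cent} a central element of the subalgebra lies in $C$, and it is a scalar because it commutes with $a$. By Theorem \ref{thm:main}, the $\binom{N+r}{r}^2$ elements $mam'$, where $m,m'$ are monomials of degree at most $N$ in the $\chi_{\omega_i}$, are linearly independent. This gives the bound on the dimension.
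\end{proof}

\begin{cor}\label{cor:ss}
Let $G_1,\dots,G_m$ be simply connected simple groups, and let $C_i$ be the subalgebra of cocommutative elements of $A_i=\Oq(G_i)$. The centralizer of $\sigma\in\bigotimes C_i$ in $\bigotimes A_i$ is $\bigotimes A_i'$, where $A_i'=C_i$ if the polynomial $\sigma$ involves a variable of $C_i$, and $A_i'=A_i$ otherwise.
\end{cor}

\begin{proof}
The factors not involved in $\sigma$ split off, so assume that there are none. Fix $i$. The bimodule $M=(A_i/C_i)\otimes\bigotimes_{k\neq i}A_k$ has a finite filtration with quotients $\bigotimes_kM_k$, where $M_i=A_i/C_i$ and each other $M_k$ is $C_k$ or $A_k/C_k$. Put $S_k=C_k$ if $M_k=C_k$, and $S_k=C_k\otimes C_k$ otherwise. Then $M_k$ is torsion-free over $S_k$, so its finitely generated submodules embed in free modules. Hence $\bigotimes M_k$ is torsion-free over the polynomial ring $\bigotimes S_k$. The image of $\sigma\otimes1-1\otimes\sigma$ in this ring is nonzero, since $\sigma$ involves a variable of $C_i$. So $[\sigma,\cdot\,]$ is injective on $M$, and the centralizer lies in $C_i\otimes\bigotimes_{k\neq i}A_k$. Now intersect over all $i$.
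\end{proof}

\section{Case of binomial relations}\label{sec:bin}

For $\lambda,\mu\in P^+$ and $\zeta\in\CC^\times$ consider the operator
\[
T_{\lambda,\mu,\zeta}\colon B\to B,\qquad X\mapsto\chi_\lambda X\chi_\mu-\zeta\,\chi_\mu X\chi_\lambda.
\]
These operators commute with each other, and $T_{\lambda,\mu,\zeta}$ maps $I_\kappa$ into $I_{\kappa+\lambda+\mu}$. This section is devoted to the following statement.

\begin{prop}\label{prop:bin}
If $\lambda\neq\mu$, then $T_{\lambda,\mu,\zeta}$ is injective on $I$.
\end{prop}

The proof takes four lemmas. The first is a special case, which follows by comparing extreme terms. The same device is applied to the degree in $x_{1,1}$ in \cite[Section 5]{M1}.

\begin{lem}\label{lem:rho}
The operator $T_{\rho,0,\zeta}$ is injective on $I$.
\end{lem}

\begin{proof}
Suppose that $0\neq X\in I$ and $\chi_\rho X=\zeta X\chi_\rho$. Let $n$ and $n'$ be the smallest heights occurring in $\varphi(X)$ and $\varphi'(X)$. Then $n>0$ by Lemma \ref{lem:phi}, and $n'\geq0$. Apply $\varphi$ to the relation and take components of height $n$. By \eqref{eq:t} we get $\zeta=q^n$. Since $w_0\rho=-\rho$, the same argument with $\varphi'$ gives $\zeta=q^{-n'}$. So $q^{n+n'}=1$, a contradiction.
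\end{proof}

The second lemma provides the change of variables described in the introduction. It is defined on the subalgebra
\[
D:=\bigoplus_{\mu',\mu,\mu''\in P}H^+_{\mu',\mu}\otimes H^-_{\mu,\mu''}\subseteq H,
\]
which contains all $t^\xi$ and all $g_\lambda$.

\begin{lem}\label{lem:theta}
There is an injective algebra map $\theta\colon D\to\Hh$ such that
\begin{enumerate}
\item $\theta(g_\lambda)=t^\lambda$ for all $\lambda\in P^+$, and
\item for each $x\in D$ there is $\kappa\in P^+$ with $\varphi'(\chi_\kappa)\,\theta(x)\in H$.
\end{enumerate}
\end{lem}

\begin{proof}
The algebra maps $\iota=(\pi^+\otimes\pi^-)\Delta$ and $\iota'=(\pi^+\otimes\pi^-)\Delta^{\mathrm{op}}$ from $A$ to $H$ are injective, because $U=U^{\geq0}U^{\leq0}=U^{\leq0}U^{\geq0}$. Explicitly,
\[
\iota(c_{f,v})=\sum_k\pi^+(c_{f,v_k})\otimes\pi^-(c_{f_k,v}),\qquad
\iota'(c_{f,v})=\sum_k\pi^+(c_{f_k,v})\otimes\pi^-(c_{f,v_k}).
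\]
In particular $\iota(A)\subseteq D$. For $a_\lambda=c_{f_\lambda,v_\lambda}$ and $d_\lambda=c_{f_{w_0\lambda},v_{w_0\lambda}}$ these formulas give
\begin{equation}\label{eq:four}
\iota(a_\lambda)=g_\lambda,\qquad\iota'(a_\lambda)=t^\lambda,\qquad\iota(d_\lambda)=t^{w_0\lambda},\qquad\iota'(d_\lambda)=\varphi'(\chi_\lambda).
\end{equation}

We claim that for each $x\in D$ there is $\kappa\in P^+$ with $t^{w_0\kappa}x\in\iota(A)$. (This is the description of the big cell in \cite{DCL}, but we include the argument.) If $\kappa$ works, then so does every element of $\kappa+P^+$. So we may take $x=h\otimes h'$ with $h\in H^+_{\mu',\mu}$ and $h'\in H^-_{\mu,\mu''}$. We have
\[
\iota(c_{f,v_{w_0\lambda}})=\pi^+(c_{f,v_{w_0\lambda}})\otimes e^{w_0\lambda},\qquad
\iota(c_{f_{w_0\lambda},v})=e^{w_0\lambda}\otimes\pi^-(c_{f_{w_0\lambda},v}).
\]
By \eqref{eq:approx} and its transpose, $\iota(A)$ contains $he^{w_0\lambda-\mu}\otimes e^{w_0\lambda}$ and $e^{w_0\lambda}\otimes h'e^{w_0\lambda-\mu}$ for large $\lambda$. Their product is a nonzero multiple of $t^{w_0\kappa}x$ with $\kappa=2\lambda-w_0\mu\in P^+$. This proves the claim.

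Thus $D$ is the left ring of fractions of $\iota(A)$ with respect to the multiplicative set $\{\iota(d_\kappa)\mid\kappa\in P^+\}$. The elements $\iota'(d_\kappa)$ are invertible in $\Hh$ by \eqref{eq:four} and Lemma \ref{lem:phi}. Hence $\iota'\iota^{-1}$ extends to an algebra map
\[
\theta\colon D\to\Hh,\qquad\iota(d_\kappa)^{-1}\iota(a)\mapsto\iota'(d_\kappa)^{-1}\iota'(a).
\]
It is injective because $\iota'$ is. Properties (1) and (2) follow from \eqref{eq:four}.
\end{proof}

Next we examine the denominators $\varphi'(\chi_\kappa)$. Fix $\kappa\in P^+$ and write
\[
\varphi'(\chi_\kappa)=\sum_\mu\tau_\mu,\qquad
\tau_\mu=\sum_{k:\ v_k\in V(\kappa)_\mu}\pi^+(c_{f_k,v_{w_0\kappa}})\otimes\pi^-(c_{f_{w_0\kappa},v_k})\in H_{2(\mu-w_0\kappa)},
\]
where $\mu$ runs over the weights of $V(\kappa)$. Put $y_{w,\lambda}=\pi^+(c_{f_{w\lambda},v_{w_0\lambda}})\in R_\lambda\setminus\{0\}$. By the definitions and \eqref{eq:cartan},
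\begin{equation}\label{eq:y}
\tau_{w\kappa}\doteq y_{w,\kappa}\otimes\bar y_{w,\kappa},\qquad y_{w,\kappa}\doteq\prod_jy_{w,\omega_j}^{\kappa_j}.
\end{equation}
The third lemma is a coprimality statement for these extremal terms. Its first step is a variant of the known fact that the elements $c_{f_{\omega_i},v_{w_0\omega_i}}$ generate completely prime ideals (see \cite{Jo,LL}). We prove the form that we need.

\begin{lem}\label{lem:coprime}
Let $1\in\Omega\subseteq W$, and suppose that for each $i$ there is $w\in\Omega$ with $w\omega_i\neq\omega_i$. If $y\in\operatorname{Frac}H$ satisfies $\tau_{w\kappa}\,y\in H$ for all $w\in\Omega$, then $y\in H$.
\end{lem}

\begin{proof}
Put $z_i=y_{1,\omega_i}$.

\textbf{Step 1:} We show that if $w\omega_i\neq\omega_i$, then for $h\in H^+$
\begin{equation}\label{eq:regular}
y_{w,\kappa}\,h\in z_iH^+\quad\Longrightarrow\quad h\in z_iH^+.
\end{equation}
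On each $R_\lambda$ define a linear map
\[
\psi\colon R_\lambda\to H^-,\qquad\pi^+(c_{f,v_{w_0\lambda}})\mapsto\pi^-(c_{f,v_{s_i\lambda}}).
\]
By \eqref{eq:cartan}, $\psi(xx')\doteq\psi(x)\psi(x')$ for $x\in R_\lambda$ and $x'\in R_\mu$. Since $v_{s_i\lambda}\doteq F_i^{\lambda_i}v_\lambda$, the kernel of $\psi$ on $R_\lambda$ is dual to
\[
V(\lambda)/U^-v_{s_i\lambda}\;\cong\;U^-\Big/\Big(U^-F_i^{\lambda_i}+\sum_{j\neq i}U^-F_j^{\lambda_j+1}\Big).
\]
By (F1) this space is zero if $\lambda_i=0$, and has the dimension of $V(\lambda-\omega_i)$ otherwise. Also $\psi(z_i)=0$, because the weight $\omega_i$ does not occur in $U^-v_{s_i\omega_i}$. As $H^+$ is a domain, a comparison of dimensions gives
\[
\ker\psi|_{R_\lambda}=z_iR_{\lambda-\omega_i}\ \text{ if }\lambda_i>0,\qquad\ker\psi|_{R_\lambda}=0\ \text{ if }\lambda_i=0.
\]
In particular $\psi(y_{w,\omega_j})\neq0$ for all $j$, where for $j=i$ we use $w\omega_i\neq\omega_i$. Since $H^-$ is a domain, \eqref{eq:y} gives $\psi(y_{w,\kappa})\neq0$.

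Now let $y_{w,\kappa}h=z_ih'$. We may assume that $h$ and $h'$ are bihomogeneous. By \eqref{eq:approx}, after multiplying both on the right by the same unit $e^\xi$ we may also assume that $h\in R_\lambda$ and $h'\in R_{\lambda+\kappa-\omega_i}$ with $\lambda$ large. Then $\psi(y_{w,\kappa})\psi(h)=0$. So $\psi(h)=0$ and $h\in z_iR_{\lambda-\omega_i}$.

\textbf{Step 2:} Call the $2r$ elements $z_i\otimes1$ and $1\otimes\bar z_i$ \emph{letters}. By \eqref{eq:normal} and transposition they are normal in $H$, and they commute with each $\tau_{w\kappa}$ up to nonzero scalars. Let $z$ be a letter with index $i$, and let $w\omega_i\neq\omega_i$. Then left multiplication by $\tau_{w\kappa}$ is injective on $H/zH$. Indeed, for $z=z_i\otimes1$ we have $H/zH=(H^+/z_iH^+)\otimes H^-$, and the map is a tensor product of two injective linear maps by \eqref{eq:y} and \eqref{eq:regular}. The other case follows by transposition.

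By \eqref{eq:y}, $\tau_\kappa$ is a product of letters up to a scalar, and $\tau_\kappa y\in H$. Let $m$ be a shortest product of letters with $my\in H$. Suppose that $m=zm'$, where $z$ is a letter with index $i$, and choose $w\in\Omega$ with $w\omega_i\neq\omega_i$. Then
\[
\tau_{w\kappa}(my)\doteq m(\tau_{w\kappa}y)\in zH.
\]
Hence $my\in zH$, that is, $m'y\in H$. This contradicts the choice of $m$, so $m=1$.
\end{proof}

The last lemma shows that the denominator cancels for eigenvectors. This is where the simplicity of $G$ is used.

\begin{lem}\label{lem:poles}
Let $0\neq\xi\in P$. If $Y\in\Hh$ satisfies $t^\xi Yt^{-\xi}\doteq Y$ and $\varphi'(\chi_\kappa)Y\in H$, then $Y\in H$.
\end{lem}

\begin{proof}
By \eqref{eq:t}, and since $q$ is not a root of unity, $(\xi,\nu)$ has the same value for all degrees $\nu$ that occur in $Y$. For $w\in W$ put
\[
p_w=\sum_{\mu:\ (\xi,\mu)=(\xi,w\kappa)}\tau_\mu\in H\setminus\{0\}.
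\]
Then $p_wY$ is the sum of those components of $\varphi'(\chi_\kappa)Y$ whose degrees lie in a certain level set of $(\xi,\cdot)$. Hence $p_wY\in H$.

Choose $w_+,w_-\in W$ such that $w_\pm^{-1}(\pm\xi+\varepsilon\rho)$ is strictly dominant for all small $\varepsilon>0$, and put $\Omega=\{1,w_+,w_-\}$. On the weights of $V(\kappa)$, the form $(\pm\xi+\varepsilon\rho,\cdot)$ attains its maximum only at $w_\pm\kappa$, and $(\rho,\cdot)$ attains its maximum only at $\kappa$. So for $w\in\Omega$ the weight $w\kappa$ is the unique maximizer of $(\rho,\cdot)$ among the weights occurring in $p_w$. That is,
\[
\lt(p_w)=\tau_{w\kappa}\qquad(w\in\Omega).
\]
The weights $\pm w_\pm^{-1}\xi$ are dominant and nonzero. Since $G$ is simple, $(\omega_i,\omega_j)>0$ for all $i,j$. Therefore
\[
(\xi,w_+\omega_i)>0>(\xi,w_-\omega_i)\qquad\text{for all }i.
\]
So $w_+\omega_i$ and $w_-\omega_i$ are not both equal to $\omega_i$, and Lemma \ref{lem:coprime} applies to $\Omega$.

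It now suffices to show that every $Y'\in\Hh$ with $p_wY'\in H$ for all $w\in\Omega$ lies in $H$. We may assume $Y'\neq0$, so that all $p_wY'$ are nonzero. We use induction on the height of $\lt(p_1Y')$. Put
\[
y=\tau_\kappa^{-1}\lt(p_1Y')\in\operatorname{Frac}H.
\]
For $w\in\Omega$, the Ore condition gives nonzero $b,b'\in H$ with $bp_1=b'p_w$. Then also $b(p_1Y')=b'(p_wY')$. Taking leading terms in both equations,
\[
\lt(b)\,\tau_\kappa=\lt(b')\,\tau_{w\kappa},\qquad\lt(b)\lt(p_1Y')=\lt(b')\lt(p_wY').
\]
Hence $\tau_{w\kappa}y=\lt(p_wY')\in H$. Lemma \ref{lem:coprime} gives $y\in H$, and $y$ is homogeneous for the height because $\tau_\kappa$ and $\tau_\kappa y$ are. Now $Y'-y$ satisfies the same hypothesis as $Y'$. Since $\lt(p_1y)=\lt(p_1Y')$, either $Y'-y=0$ or $p_1(Y'-y)$ has a leading term of smaller height. In both cases $Y'-y\in H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bin}]
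Grade $B$ by $Q$, giving $A_{\gamma,\gamma'}$ the degree $\gamma-\gamma'$. The characters have degree $0$ and $I$ is a graded ideal. So if the proposition fails, there is a nonzero $X\in I$, homogeneous of some degree $\beta\in Q$, with $\chi_\lambda X\chi_\mu=\zeta\chi_\mu X\chi_\lambda$.

The elements $g_\lambda,g_\mu$ are commuting units of $\Hh$, and the relation says that conjugation by $g_\lambda g_\mu^{-1}$ multiplies $\varphi(X)$ by $\zeta$. The element $\varphi(X)$ need not lie in $D$, so we consider instead
\[
x=\varphi(X)^2\,(e^\beta\otimes e^{-\beta}).
\]
By its definition, $\varphi(X)$ lies in the sum of the spaces $H^+_{\gamma',\gamma}\otimes H^-_{\gamma+\beta,\gamma''}$. For $\varphi(X)^2$ the shift $\beta$ is replaced by $2\beta$, and for $e^\beta\otimes e^{-\beta}$ by $-2\beta$. Hence $x\in D$. Each $g_\eta$ ($\eta\in P^+$) is a sum of tensors whose two factors have the same degree, so it commutes with the unit $e^\beta\otimes e^{-\beta}$ by \eqref{eq:e}. Consequently
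\[
g_\lambda\,x\,g_\mu=\zeta^2g_\mu\,x\,g_\lambda.
\]

Put $Y=\theta(x)$ and $\xi=\lambda-\mu\neq0$. By Lemma \ref{lem:theta} we have $t^\xi Yt^{-\xi}=\zeta^2Y$, and $\varphi'(\chi_\kappa)Y\in H$ for some $\kappa$. Lemma \ref{lem:poles} gives $Y\in H$. Let $N$ bound the heights occurring in $Y$. By \eqref{eq:t}, $Y$ is killed by the composite of the commuting operators $h\mapsto t^\rho h-q^nht^\rho$ for $0\leq n\leq N$. Since $\theta$ is injective, the composite of the operators $h\mapsto g_\rho h-q^nhg_\rho$ kills $x$, and so it kills $\varphi(X^2)$. Since $\varphi$ is injective,
\[
\Big(\prod_{n=0}^NT_{\rho,0,q^n}\Big)(X^2)=0.
\]
But $X^2$ is a nonzero element of $I$ by Lemma \ref{lem:phi}. This contradicts Lemma \ref{lem:rho}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

It remains to replace an arbitrary relation by a product of binomial ones. Let $\CC[P]$ be the group algebra of $P$, with basis $[\xi]$ for $\xi\in P$. For $p=\sum p_\xi[\xi]\in\CC[P]$ and $\nu\in Q^+$ we write
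\[
p(\nu)=\sum_\xi p_\xi\,q^{(\xi,\nu)}.
\]
The maximal ideals $\mathfrak{m}_\nu=\{p\mid p(\nu)=0\}$ are pairwise distinct, as $q$ is not a root of unity. The map $\lambda\mapsto g_\lambda$ extends to a group homomorphism $\xi\mapsto g_\xi$ from $P$ to the units of $\Hh$, and the component of degree $0$ of $g_\xi$ is $t^\xi$. We make $\Hh$ a $\CC[P]$-module by $[\xi]\cdot x=g_\xi xg_\xi^{-1}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:red} we may take $A=\Oq(G)$. Let $a\in A\setminus C$ and $0\neq\Phi=\sum\Phi_{\lambda,\mu}\,\chi_\lambda\otimes\chi_\mu\in C\otimes C$. We must show that $\Phi\cdot a\notin C$.

\textbf{Step 1:} We pass to $B$. As a vector space $A=C\oplus I$, so we may assume that $0\neq a\in I$. Let $X\in I_\kappa$ be the nonzero component of $a$ with the largest $\kappa$. Let $\eta$ be the largest value of $\lambda+\mu$ with $\Phi_{\lambda,\mu}\neq0$. The $A(\eta+\kappa)$-component of $\Phi\cdot a$ is
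\begin{equation}\label{eq:top}
\sum_{\lambda+\mu=\eta}\Phi_{\lambda,\mu}\,\chi_\lambda X\chi_\mu\in I_{\eta+\kappa},
\end{equation}
where the products are taken in $B$. It is enough to prove that \eqref{eq:top} is nonzero. Suppose that it vanishes. Applying $\varphi$ and multiplying on the right by $g_\eta^{-1}$, we get
\[
p\cdot\varphi(X)=0,\qquad\text{where }p=\sum_{\lambda+\mu=\eta}\Phi_{\lambda,\mu}[\lambda]\neq0.
\]

\textbf{Step 2:} We find a finite, possibly empty, product
\[
p'=\prod_k\big([\xi_k]-q^{n_k}\big)\qquad(0\neq\xi_k\in P,\ n_k\in\mathbb{Z})
\]
such that $p(\nu)=0$ implies $p'(\nu)=0$. This is an elementary special case of Laurent's theorem \cite{L}.

The field $\mathbb{Q}(q)$ has an absolute value with $|q|\neq1$. This is clear if $q$ is transcendental, and it is Kronecker's theorem if $q$ is algebraic. Extend it to the field generated by $q$ and the coefficients $p_\xi$ of $p$. Let $\ell$ be the number of nonzero coefficients. If $p(\nu)=0$, then $\ell\geq2$, and by the triangle inequality the two largest terms of this sum differ in absolute value by a factor of at most $\ell$. So there are $\xi\neq\xi'$ with $p_\xi p_{\xi'}\neq0$ and
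\[
1\leq|p_\xi/p_{\xi'}|\cdot|q|^{(\xi-\xi',\nu)}\leq\ell.
\]
For each pair $\xi,\xi'$ this leaves finitely many possible values $n$ for the integer $(\xi-\xi',\nu)$. Let $p'$ be the product of all the corresponding elements $[\xi-\xi']-q^n$.

\textbf{Step 3:} We show that $p'\cdot\varphi(X)=0$. Let $\Hh_{\geq n}$ consist of the elements with no component of height less than $n$. On
\[
\Hh_{\geq n}/\Hh_{\geq n+1}=\bigoplus_{(\rho,\nu)=n}H_\nu
\]
the element $[\xi]$ acts as conjugation by $t^\xi$. So $\mathfrak{m}_\nu$ kills the summand $H_\nu$, by \eqref{eq:t}. It follows that the ideal $\mathfrak{a}_N=\prod_{(\rho,\nu)<N}\mathfrak{m}_\nu$ maps $\Hh$ into $\Hh_{\geq N}$.

By the Chinese remainder theorem, $\CC[P]/\mathfrak{a}_N$ is the algebra of all functions on the finite set $\{\nu\in Q^+\mid(\rho,\nu)<N\}$. On this set $p'$ vanishes wherever $p$ does, so $p'\in\CC[P]p+\mathfrak{a}_N$. Therefore $p'\cdot\varphi(X)\in\Hh_{\geq N}$ for every $N$, which proves the claim.

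\textbf{Step 4:} Write $\xi_k=\lambda^{(k)}-\mu^{(k)}$ with $\lambda^{(k)},\mu^{(k)}\in P^+$. For all $X'\in B$ we have
\[
\varphi(T_{\lambda,\mu,\zeta}X')=g_\mu\Big(\big([\lambda-\mu]-\zeta\big)\cdot\varphi(X')\Big)g_\lambda.
\]
Left and right multiplication by the $g_\xi$ commute with the action of $\CC[P]$. So by Step 3 and the injectivity of $\varphi$, the product of the operators $T_{\lambda^{(k)},\mu^{(k)},q^{n_k}}$ kills $X$. Each of them preserves $I$ and is injective on it by Proposition \ref{prop:bin}. Hence $X=0$, a contradiction.
\end{proof}

\begin{rem}\label{rem:free}
For $G=SL_2$ the $C\otimes C$-module $A/C$ is free. Let $a,b,c,d$ be the usual generators and put $\sigma=a+d$. We claim that
\[
\sigma^i,\qquad\sigma^ia\,\sigma^j,\qquad\sigma^ib^m\sigma^j,\qquad\sigma^ic^m\sigma^j\qquad(i,j\geq0,\ m\geq1)
\]
is a basis of $\Oq(SL_2)$. The elements $a,b^m,c^m$ lie outside $C$ and have distinct degrees in the grading of $A$ that gives $A_{\gamma,\gamma'}$ the degree $\gamma-\gamma'$. So Theorem \ref{thm:main} gives linear independence. The number of listed elements of length $k$ in the generators is $1+k+k(k+1)=\dim A(k\omega_1)$. Hence those of length at most $N$ span $\bigoplus_{k\leq N}A(k\omega_1)$.
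\end{rem}

\begin{rem}\label{rem:flat}
For $r\geq2$ the $C\otimes C$-module $A/C$ is not flat. Let $\partial$ be the derivation of $A$ that acts on $A_{\mu,\mu'}$ by the scalar $(\rho,\mu)$, and put $\delta_i=\chi_{\omega_i}\otimes1-1\otimes\chi_{\omega_i}$. Applying $\partial$ to $[\chi_{\omega_1},\chi_{\omega_2}]=0$ gives
\[
\delta_1\cdot\partial\chi_{\omega_2}=\delta_2\cdot\partial\chi_{\omega_1}.
\]
Since $\delta_1,\delta_2$ is a regular sequence, flatness would give $a\in A$ with $\partial\chi_{\omega_1}\in\delta_1\cdot a+C$. The element $\partial\chi_{\omega_1}\in A(\omega_1)$ is not a multiple of $\chi_{\omega_1}$, so $a\notin C$. By the nonvanishing of \eqref{eq:top}, $\delta_1\cdot a$ has a nonzero component in $I_{\omega_1+\kappa}$ for some $\kappa$ with $I_\kappa\neq0$. As $I_0=0$, we have $\kappa\neq0$, which is incompatible with $\partial\chi_{\omega_1}\in A(\omega_1)$.
\end{rem}

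\end{document}
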